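\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Galois covers of Anderson's cusp]{A short proof that Anderson's cusp
has no complete intersection Galois cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anderson showed, by a computer-assisted enumeration, that no Galois cover of
the cusp with cycle $(8,2,4,3,12)$ is a complete intersection. We prove this
by hand, without listing any covers. A quadratic character modulo $541$ shows
that such a cover would force the cycle to read the same in both directions.
\end{abstract}

\maketitle

\section{Introduction}

Neumann and Wahl \cite[Proposition 4.1]{nw} showed that a cusp singularity is
always covered by a complete intersection, although the cover cannot always be
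chosen abelian. They expected that it cannot always be chosen Galois either.
(Covers here are finite, connected, and unramified away from the singular
point.) Anderson \cite{anderson} confirmed this with the following example.

\begin{theorem}[Anderson]
The cusp with resolution cycle $(8,2,4,3,12)$ has no Galois cover by a
complete intersection.
\end{theorem}

The proof in \cite{anderson}, the only one we know of, finds the sublattices of
$\Z^2$ that could give such a cover and calculates their resolution cycles by
computer. In this note we replace the enumeration and the continued fraction
calculations by a study of one value of one binary quadratic form.

We first recall the standard facts about cusps that will be used. Write
$T_b=\left(\begin{smallmatrix} b&1\\-1&0\end{smallmatrix}\right)$, and
abbreviate ``complete intersection'' to CI.

\begin{enumerate}
\item[(a)] A matrix $A\in SL_2(\Z)$ of trace at least $3$ is conjugate in
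$SL_2(\Z)$ to a product $T_{b_k}\cdots T_{b_1}$ with all $b_i\ge2$ and some
$b_i\ge3$. The sequence $(b_1,\dots,b_k)$, called the \textit{cycle} of $A$,
is unique up to cyclic permutation \cite{hirzebruch,neumann}.

\item[(b)] A normal surface singularity is the cusp with this resolution cycle
if and only if its oriented link is the torus bundle over the circle with
monodromy $A$. The opposite orientation gives the \textit{dual cusp}, which
has monodromy $A^{-1}$ and a cycle of length $\sum(b_i-2)$
(see \cite{neumann} and \cite[Lemmas 2.3 and 2.4]{nw}).

\item[(c)] A cusp is a CI exactly when its dual has a cycle of length at most
$4$ (Karras \cite{karras}; see \cite[Proposition 2.5]{nw}).
\end{enumerate}

Let $\ell(A)$ be the smaller of the lengths of the cycles of $A$ and $A^{-1}$.
By (a), $\ell(A^n)=n\,\ell(A)$ for $n\ge1$. By (b) and (c), if the link of a
CI has monodromy $A$ for either of its orientations, then $\ell(A)\le4$. So we
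need not keep track of the orientations of covers.

The argument has three steps. In Section \ref{sec:alg} we show that a CI
Galois cover restricts the prime factors of some value of the form
$\det(Av,v)$. In Section \ref{sec:cycles} we show that if all these primes
divide the discriminant, and the discriminant is squarefree, then the cycle of
$A$ is symmetric. In Section \ref{sec:exclude} we turn to the example and
eliminate the other primes by congruences.

\section{Algebraic Preliminaries}\label{sec:alg}

Let $A$ be the monodromy of a cusp, and put
\[ t=\operatorname{tr}A,\qquad D=t^2-4,\qquad Q(v)=\det(Av,v)\quad(v\in\Z^2). \]
The eigenvalues of $A$ are irrational, so $Q(v)\ne0$ for $v\ne0$. Our starting
point is the same as in \cite[Section 2]{anderson}, and we include its proof.

\begin{proposition}\label{prop:cover}
If the cusp has a CI Galois cover, then there are an integer $n\ge1$ and a
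lattice $L$ with
\[ AL=L,\qquad (A^n-I)\Z^2\subset L\subset\Z^2, \]
such that the matrix $B$ of $A$ in any basis of $L$ satisfies
$n\,\ell(B)\le4$.
\end{proposition}

\begin{proof}
The cover is given by a normal subgroup $N$ of finite index in
$\Z^2\rtimes_A\Z$, the fundamental group of the link. Let $L=N\cap\Z^2$, let
$n\Z$ be the image of $N$ in $\Z$, and choose $g\in N$ mapping to $n$. Since
$L$ is normal, $AL=L$. For $w\in\Z^2$, the commutator of $g$ and $w$ is
$(A^n-I)w$, and it lies in $L$ because $N$ is normal. The link of the cover is
a torus bundle with fiber group $L$, and its monodromy is the action of $g$ on
$L$, namely $B^n$. Hence $n\,\ell(B)=\ell(B^n)\le4$.
\end{proof}

Instead of determining $L$, we pass to a sublattice $\langle v,Av\rangle$
spanned by one vector and its image. (Such lattices also give the hypersurface
covers in \cite{nw}.) If $v$ is the first vector of a basis of an
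$A$-invariant lattice $L$, and $c$ is the lower left entry of the matrix of $A$
in that basis, then
\begin{equation}\label{eq:cyclic}
L/\langle v,Av\rangle\cong\Z/c\Z .
\end{equation}
In particular, if $v\in\Z^2$ is \textit{primitive} (has coprime coordinates),
then $\Z^2/\langle v,Av\rangle$ is cyclic of order $|Q(v)|$.

\begin{proposition}\label{prop:value}
Suppose that $t-2$ is prime and $\ell(A)\ge5$. If the cusp has a CI Galois
cover, then there is a primitive $v\in\Z^2$ such that $Q(v)$ divides $tD^2$ or
$(t+1)D^2$.
\end{proposition}

\begin{proof}
Take $n$, $L$ and $B$ from Proposition \ref{prop:cover}. The lattice
$(A-I)\Z^2$ has prime index $t-2$ in $\Z^2$. So if $n=1$, then $L$ is $\Z^2$
or $(A-I)\Z^2$, and in a suitable basis $B=A$, contrary to $\ell(A)\ge5$.
Therefore $2\le n\le4$ and $\ell(B)\le2$.

The relation $A^2+I=tA$ gives $(A^2-I)^2=DA^2$, and hence
\[ (A^2+I)(A^2-I)^2=tDA^3,\qquad (A^2+A+I)(A^2-I)^2=(t+1)DA^3. \]
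The first product has both $A^2-I$ and $A^4-I$ as factors, and the second has
$A^3-I$ as a factor. Thus $L\supset eD\,\Z^2$, where $e$ is $t$ or $t+1$.

Since $\ell(B)\le2$, we can choose the basis of $L$ so that $B$ or $B^{-1}$ is
\[ T_t=\begin{pmatrix}t&1\\-1&0\end{pmatrix}
\qquad\text{or}\qquad
T_bT_a=\begin{pmatrix}ab-1&b\\-a&-1\end{pmatrix}\ \text{ with } ab=t+2. \]
Inversion only changes the sign of the lower left entry, so this entry of $B$
divides $t+2$, and hence $D$. By \eqref{eq:cyclic}, the first basis vector $v$
satisfies
\[ \langle v,Av\rangle\supset DL\supset eD^2\,\Z^2. \]
Dividing $v$ by the greatest common divisor of its coordinates can only enlarge
$\langle v,Av\rangle$, so we may take $v$ primitive in $\Z^2$. Then $eD^2$
annihilates a cyclic group of order $|Q(v)|$, so $Q(v)$ divides $eD^2$.
\end{proof}

\section{Symmetric cycles}\label{sec:cycles}

Call a cycle $(b_1,\dots,b_k)$ \textit{symmetric} if it is a cyclic permutation
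of $(b_k,\dots,b_1)$. The next proposition is a matrix version of a classical
fact about Gauss's ambiguous forms \cite{gauss}. For the relation between these
forms, conjugacy classes and palindromes, see \cite{sarnak} and
\cite[Proposition 1.9]{cgmp}.

\begin{proposition}\label{prop:sym}
Suppose that $D$ is squarefree, and that for some primitive $v$ every prime
factor of $Q(v)$ divides $D$. Then the cycle of $A$ is symmetric.
\end{proposition}

\begin{proof}
After conjugating in $SL_2(\Z)$, we may assume that $v$ is the first standard
basis vector. Then
$A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c=-Q(v)$,
and
\[ D=(a-d)^2+4bc. \]
A prime $p$ dividing $c$ divides $D$, so it divides $a-d$. Moreover
$p^2\nmid c$, since otherwise $p^2\mid D$. Hence $c$ divides $a-d$, and
\[ S=\begin{pmatrix}-1&(a-d)/c\\0&1\end{pmatrix} \]
is an integer matrix. Both $S$ and $SA$ have trace $0$ and determinant $-1$, so
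$S^2=(SA)^2=I$ and $SAS^{-1}=A^{-1}$.

Let $(b_1,\dots,b_k)$ be the cycle of $A$. Like $A$, the product
$W=T_{b_k}\cdots T_{b_1}$ is conjugate to its inverse by an integer matrix of
determinant $-1$. The matrix
$J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, also of
determinant $-1$, conjugates each $T_{b_i}^{-1}$ to $T_{b_i}$, and therefore
$W^{-1}$ to $T_{b_1}\cdots T_{b_k}$. So $T_{b_k}\cdots T_{b_1}$ and
$T_{b_1}\cdots T_{b_k}$ are conjugate in $SL_2(\Z)$, and the cycle is
symmetric by the uniqueness in (a).
\end{proof}

\section{Excluding Galois covers}\label{sec:exclude}

We now prove the theorem. For the cycle $(8,2,4,3,12)$ we have
\[ A=T_{12}T_3T_4T_2T_8=\begin{pmatrix}1640&221\\-141&-19\end{pmatrix},
\qquad Q(x,y)=141x^2+1659xy+221y^2. \]
The cycle and its dual have lengths $5$ and $19$, so $\ell(A)=5$. Anderson's
choice of trace gives the prime factorizations
\[ t-2=1619,\qquad t=1621,\qquad t+1=2\cdot811,\qquad D=3\cdot541\cdot1619. \]

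Suppose that there is a CI Galois cover, and let $v=(x,y)$ be the primitive
vector given by Proposition \ref{prop:value}. The three coefficients of $Q$ are
odd and $x,y$ are not both even, so $Q(v)$ is odd. Thus
\begin{equation}\label{eq:factor}
Q(v)=\pm\,3^{\alpha}\,541^{\beta}\,1619^{\gamma}\,m,
\qquad m\in\{1,\,811,\,1621\}.
\end{equation}

We show that $m=1$ by means of one of Gauss's genus characters. For a nonzero
integer $541^ju$ with $541\nmid u$, let $\chi(541^ju)$ be the Legendre symbol
$\left(\frac{u}{541}\right)$. The function $\chi$ is completely multiplicative,
and $\chi(541)=1$. Modulo $541$,
\[ -1\equiv52^2,\qquad 3\equiv57^2,\qquad 141\equiv42^2,\qquad 1619\equiv-4, \]
so $\chi$ equals $1$ on these four integers, and hence on $-D$. On the other
hand, $\chi(2)=-1$ because $541\equiv5\pmod8$. Since $1621\equiv-2$ and
$2\cdot811\equiv-1$ modulo $541$, we get
\[ \chi(811)=\chi(1621)=-1. \]

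Now complete the square:
\[ 4\cdot141\,Q(v)=(282x+1659y)^2+(-D)y^2. \]
Each summand on the right, if nonzero, has $\chi=1$. If both are nonzero, then
$541$ divides the first to an even power and the second to an odd power, so
$\chi$ of their sum equals $\chi$ of the summand with the smaller power. In
every case $\chi(Q(v))=1$. By \eqref{eq:factor} this says that $\chi(m)=1$, and
so $m=1$.

Every prime factor of $Q(v)$ therefore divides the squarefree number $D$, and
Proposition \ref{prop:sym} shows that $(8,2,4,3,12)$ is symmetric. But its only
$8$ is followed by $2$ in one direction and by $12$ in the other. This
contradiction proves the theorem. \qed

\end{document}
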